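\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\newcommand{\SSS}{\mathsf{SSS}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{nota}[equation]{Notation}
\newtheorem{facts}[equation]{Facts}
\newtheorem{ex}[equation]{Example}

\title{The exact geometric axiom for braided categories of superselection sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

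\begin{document}

\begin{abstract}
Bhardwaj et al.\ showed that the superselection sectors of a Haag dual net on an involutive poset form a braided tensor category when the poset satisfies certain geometric axioms.
We replace their saturation, splitting, and zig-zag axioms by one weaker condition on the fundamental groupoid, and we prove that it is optimal.
A connected poset satisfies it if and only if, for every net, composition of localized endomorphisms extends to a product of sectors compatible with inclusions of regions.
Associativity and braiding are then automatic.
For necessity, we construct on an arbitrary poset a net whose sectors have faithful monodromy.
On a tree, where only the zig-zag axiom fails, this net has noncommutative fusion rules.
\end{abstract}

\maketitle

\section{Introduction}

A quantum field theory or quantum spin system assigns a von Neumann algebra to each region of a suitable shape, and its charges are representations which look like the vacuum on each of these algebras.
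Haag duality turns such representations into endomorphisms, and composing them yields a braided tensor category.
This was carried out for double cones in \cite{DHR71}, for intervals on $S^1$ in \cite{GF93}, and for cones in planar spin systems in \cite{Naa11,Oga22}.
The article \cite{BBC25} gives axioms on an abstract poset of regions under which the construction works.
Here we determine exactly which connected posets have this property.

Let $\cP$ be a poset with an order-reversing involution $p\mapsto p'$.
Following \cite{BBC25}, a \emph{$\cP$-net} is a family of properly infinite von Neumann algebras $A_p\subseteq B(H)$ satisfying
\begin{itemize}
\item (isotony) $A_p\subseteq A_q$ for $p\leq q$, and
\item (Haag duality) $A_{p'}=A_p'$.
\end{itemize}
A \emph{superselection sector} is a Hilbert space $K$ with representations $\pi_p\colon A_p\to B(K)$ satisfying
\begin{itemize}
\item (isotony) $\pi_q|_{A_p}=\pi_p$ for $p\leq q$,
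\item (locality) $\pi_p(A_p)$ commutes with $\pi_{p'}(A_{p'})$, and
\item (localizability) each $\pi_p$ is unitarily equivalent to the defining representation of $A_p$.
\end{itemize}
We allow arbitrary Hilbert spaces.
For separable ones, these are the notions of \cite[\S2]{BBC25}, where proper infiniteness and localizability are phrased using absorbing representations.
We write $\SSS_p$ for the category of sectors \emph{localized at $p$}, meaning $K=H$ and $\pi_{p'}=\id$.
Such a sector restricts to an endomorphism $\pi_p$ of $A_p$, and the morphisms of $\SSS_p$ lie in $A_p$.

\begin{defn}\label{defn:fusion}
A \emph{fusion} for a $\cP$-net is a family of functors $\circ_p\colon\SSS_p\times\SSS_p\to\SSS_p$ such that
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $(\pi\circ_p\sigma)_p=\pi_p\sigma_p$, and $R\circ_pS=R\,\pi_p(S)$ for morphisms $R\colon\pi\to\check\pi$ and $S\colon\sigma\to\check\sigma$, and
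\item\label{F2} $\pi\circ_p\sigma=\pi\circ_q\sigma$ whenever $p\leq q$ and $\pi,\sigma\in\SSS_p$.
\end{enumerate}
\end{defn}

The main theorem of \cite{BBC25} constructs a strictly associative fusion with a unitary braiding, assuming the axioms (GA0)--(GA3) recalled in \S\ref{sec:axioms} below.
The first of these is forced by the existence of a net.
We replace the other three by a single axiom.
Set
\[
\cP_p:=\{c\in\cP \mid c\leq p\text{ or }c'\leq p\}.
\]
\begin{enumerate}[label=(H)]
\item\label{H} \underline{Homotopy:} For every $p\in\cP$, every zig-zag from $p$ to $p'$ is homotopic to one in $\cP_p$.
\end{enumerate}
Elements $r,s$ are \emph{disjoint} if $r\leq s'$, and a \emph{splitting} of $p$ is a disjoint pair $r,s\leq p$.
A subset of $\cP$ is \emph{coinitial} if it contains an element below each $p\in\cP$.

\begin{thmalpha}\label{thm:A}
For a connected involutive poset $\cP$ satisfying \textup{(GA0)}, the following are equivalent.
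\begin{enumerate}
\item $\cP$ satisfies \ref{H}.
\item Every $\cP$-net admits a fusion.
\item Every $\cP$-net admits exactly one fusion, and it makes each $\SSS_p$ a strict $\mathrm{W}^*$-tensor category.
Every $p$ has a splitting, and every splitting of $p$ determines a unitary braiding on $\SSS_p$.
\end{enumerate}
In \textup{(2)} it suffices to consider nets of factors.
If $\cP$ has a countable coinitial subset, it suffices to consider nets of factors on a separable Hilbert space.
\end{thmalpha}

The axioms (GA0)--(GA3) imply \ref{H} by Lemma \ref{lem:GAimpliesH}, so Theorem \ref{thm:A} contains \cite[Thm.~A]{BBC25}.
It also applies to posets violating (GA1), such as double cones in Minkowski space and their complements, and to posets violating only (GA3); see Appendix \ref{app:directed}.

Under (GA0)--(GA3), the braiding does not depend on the splitting up to reversal \cite[\S4]{BBC25}.
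In our generality there can be many more braidings, and we determine when two of them agree.
The \emph{half twist} $t(r,s)$ of a splitting of $p$ is the homotopy class of the zig-zag $p'\leq s'\geq r\leq p$.

\begin{thmalpha}\label{thm:B}
Suppose $\cP$ is connected and satisfies \textup{(GA0)} and \ref{H}.
The braiding of a splitting depends only on its half twist, and there is a $\cP$-net for which distinct half twists at any $p$ give distinct braidings.
In particular, the braiding of $(r,s)$ is symmetric for every net if and only if $t(r,s)=t(s,r)$.
\end{thmalpha}

One could ask only for a braided tensor structure satisfying \ref{F1} on a single $\SSS_p$, without \ref{F2}.
We do not know an exact criterion for this weaker question.
However, such a structure forces the fusion rules to commute, and for this we do have an exact criterion.

\begin{thmalpha}\label{thm:C}
Suppose $\cP$ satisfies \textup{(GA0)}, and let $p\in\cP$.
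The following are equivalent.
\begin{enumerate}
\item For every $\cP$-net and all $\pi,\sigma\in\SSS_p$, the endomorphisms $\pi_p\sigma_p$ and $\sigma_p\pi_p$ are conjugate by a unitary in $A_p$.
\item Some zig-zag from $p'$ to $p$ is homotopic both to one in $\cP_p$ and to one in $\cP_{p'}$.
\end{enumerate}
\end{thmalpha}

The half-trees of the trivalent tree satisfy (GA0)--(GA2) and violate (2) at every $p$ (Appendix \ref{app:trees}).
So (GA3) cannot simply be deleted from \cite[Thm.~A]{BBC25}, even when \ref{F2} is not required.

Several recent articles extend \cite{BBC25} in other directions.
The article \cite{FLPS26} rebuilds the same category by Connes fusion, still assuming (GA0)--(GA3).
The articles \cite{BCNS25,BCS26} construct prefactorization algebras of sectors for lattice cones and for filtered categories of regions, and \cite{LLN26} compares approximate and exact Haag duality.
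These results give sufficient conditions, and we are not aware of an earlier necessary condition on the poset beyond (GA0).

Our proof of sufficiency uses Roberts' cocycles \cite{Rob76} and the homotopy theory of posets as in \cite{Ruz05}.
The transport maps in \S\ref{sec:nets} are localized forms of the maps between Connes fusions in \cite{FLPS26}.
A relative of \ref{H}, which deforms paths into the elements disjoint from a given region, is used in \cite{BR09} and taken as an axiom in \cite[\S2.2]{CRV26}.
Axiom \ref{H} also lets paths pass through elements containing that region, which is why it holds on $S^1$.
Braidings indexed by components of the disjointness relation appear in \cite{GLRV01}.
The main new ingredient is the net of \S\ref{sec:test}.
Nets built from groups attached to a poset were considered in \cite{CRV12}, but our groups are different: they extend products of Houghton-type groups \cite{Hou78}.

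\subsection{Geometric poset axioms}\label{sec:axioms}

The \emph{fundamental groupoid} $\Pi$ of $\cP$ has object set $\cP$, generators $[a,b]\colon a\to b$ for $a\leq b$, and relations $[b,c][a,b]=[a,c]$.
We set $[b,a]:=[a,b]^{-1}$.
The arrows of $\Pi$, which we call \emph{paths}, are the homotopy classes of zig-zags.
The involution acts on $\Pi$ by $[a,b]':=[a',b']$.

Let $\Pi_p\subseteq\Pi$ be the subgroupoid generated by the $[a,b]$ with $a,b\in\cP_p$.
It is invariant under the involution, and $\Pi_p\subseteq\Pi_q$ for $p\leq q$.
Axiom \ref{H} says that every path $p\to p'$ lies in $\Pi_p$.

The axioms of \cite{BBC25} use two further terms.
An element $z$ is a \emph{$q$-indicator} if $z\leq q$ or $z\leq q'$.
It is \emph{$q$-small} if $\{z,q\}$ and $\{z,q'\}$ both have upper bounds.
\begin{enumerate}[label=(GA\arabic*),start=0]
\item No element lies below both $p$ and $p'$, for any $p$.
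\item For all $p,q$, there is a $q$-indicator below $p$.
\item Every $p$ has a splitting.
\item For all $p,q$, any two $q$-small $q$-indicators below $p$ are joined by a zig-zag $z_1\leq y_1\geq z_2\leq\cdots\geq z_{n+1}$ of $q$-small elements below $p$ in which the $z_j$ are $q$-indicators.
\end{enumerate}
We assume (GA0) throughout.

\begin{lem}\label{lem:full}
If $\cP$ is connected and satisfies \ref{H}, then $\Pi_p$ contains every path with endpoints in $\cP_p$, and \textup{(GA2)} holds.
\end{lem}
\begin{proof}
There is a path $\gamma_0\colon p\to p'$, and every loop $\gamma$ at $p$ equals $\gamma_0^{-1}(\gamma_0\gamma)\in\Pi_p$.
Every element of $\cP_p$ is joined to $p$ or $p'$ in $\Pi_p$, so the first claim follows.
A zig-zag from $p$ to $p'$ in $\cP_p$ contains a comparable pair $c\leq p$ and $d\geq p'$.
By (GA0) we have $c\leq d$, so $(c,d')$ is a splitting of $p$.
\end{proof}

\begin{lem}\label{lem:GAimpliesH}
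The axioms \textup{(GA0)--(GA3)} imply that $\cP$ is connected and satisfies \ref{H}.
\end{lem}
\begin{proof}
By \cite[Lem.~1.1 and 1.2]{BBC25}, $\cP$ is connected, and for all $a,q$ there is a $q$-small $q$-indicator $z\leq a$.
Fix $q$.
Call two paths from $a$ into $\cP_q$ equivalent if they differ by an arrow of $\Pi_q$.
For $z$ as above, let $\widehat q\in\{q,q'\}$ be the element above $z$, and put $\kappa(a,z):=[z,\widehat q\,][a,z]$.

Suppose $z\leq y\leq a$ with $y$ $q$-small, and choose $r\geq y,q'$.
Then $r\in\cP_q$, and $\kappa(a,z)$ is equivalent to $[z,r][a,z]=[y,r][a,y]$.
Indeed, if $\widehat q=q$ then $[z,q],[z,r]\in\Pi_q$, and if $\widehat q=q'$ then $[z,r]=[q',r][z,q']$ with $[q',r]\in\Pi_q$.
So by (GA3), the class $\kappa(a)$ of $\kappa(a,z)$ is independent of $z$.

For $a\leq b$, choosing $z\leq a$ shows that $\kappa(b)[a,b]=\kappa(a)$.
Hence $\kappa(b)\gamma=\kappa(a)$ for every path $\gamma\colon a\to b$.
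Since $\kappa(q)$ and $\kappa(q')$ are the classes of the identity paths, every $\gamma\colon q\to q'$ lies in $\Pi_q$.
\end{proof}

\section{Nets of algebras and their superselection sectors}\label{sec:nets}

In this section, $A$ is a $\cP$-net, and we assume nothing about $\cP$ beyond (GA0).

\begin{facts}
The following are immediate from locality and Haag duality \cite[\S2]{BBC25}.
\begin{itemize}
\item If $\pi\in\SSS_p$ and $p\leq q$, then $\pi\in\SSS_q$ and $\pi_q(A_q)\subseteq A_q$.
\item Every intertwiner between two objects of $\SSS_p$ lies in $A_p$.
\end{itemize}
\end{facts}

\begin{nota}
A \emph{frame} for a sector $(K,\pi)$ is a family of unitaries $u_a\colon H\to K$, for $a\in\cP$, with $\pi_{a'}=\Ad(u_a)$ on $A_{a'}$.
We put $\pi^a:=\Ad(u_a^*)\pi\in\SSS_a$ and $u_{ba}:=u_b^*u_a\colon\pi^a\to\pi^b$, so that $u_{ba}\in A_b$ for $a\leq b$.
If $\pi\in\SSS_p$, we may choose $u_a=1$ for all $a\geq p$.
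Below, $u$ is a frame for $(K,\pi)$ and $v$ is a frame for $(L,\sigma)$.
\end{nota}

\begin{construction}
By isotony, the formula
\[
T^{\pi,v}([a,b]):=\pi_b(v_{ba})\qquad\qquad(a\leq b)
\]
defines a functor $T=T^{\pi,v}$ from $\Pi$ to the unitary group of $K$, which we call \emph{transport}.
For $q\in\cP$ and $c\in\cP_{q'}$, define a representation $\rho^c_q=\rho^c_q(\pi,v)$ of $A_q$ on $K$ by
\[
\rho^c_q:=\begin{cases}\pi_q&\text{if }c\leq q',\\ \pi_c\,\sigma^c_q&\text{if }c\geq q.\end{cases}
\]
\end{construction}

\begin{lem}\label{lem:transport}
If $\gamma\colon a\to b$ lies in $\Pi_{q'}$, then $T(\gamma)$ intertwines $\rho^a_q$ and $\rho^b_q$.
\end{lem}
\begin{proof}
We may assume $\gamma=[a,b]$ with $a\leq b$ in $\cP_{q'}$.
If $b\leq q'$, then $T(\gamma)\in\pi_{q'}(A_{q'})$ commutes with $\pi_q(A_q)$.
Otherwise $b\geq q$.
Then $\sigma^a_q(A_q)\subseteq A_b$ and $\rho^a_q=\pi_b\sigma^a_q$; for $a\leq q'$ this holds because $\sigma^a_q=\id$.
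Now apply $\pi_b$ to the equation $v_{ba}\sigma^a_q(x)=\sigma^b_q(x)v_{ba}$.
\end{proof}

\begin{lem}\label{lem:natural}
Let $R\colon\pi\to\check\pi$ and $S\colon\sigma\to\check\sigma$ be intertwiners, let $\check v$ be a frame for $\check\sigma$, and put $S_a:=\check v_a^*Sv_a\in A_a$.
For every path $\gamma\colon a\to b$,
\[
R\,\pi_b(S_b)\,T^{\pi,v}(\gamma)=T^{\check\pi,\check v}(\gamma)\,R\,\pi_a(S_a).
\]
\end{lem}
\begin{proof}
It suffices to treat $\gamma=[a,b]$ with $a\leq b$.
Apply $\pi_b$ to $S_bv_{ba}=\check v_{ba}S_a$ and multiply by $R$.
\end{proof}

\begin{lem}\label{lem:flip}
The unitaries $\Phi_a:=v_au_{a'}^*\colon K\to L$ have the following properties.
\begin{enumerate}
\item $\Phi_b\,T^{\pi,v}(\gamma)=T^{\sigma,u}(\gamma')\,\Phi_a$ for every path $\gamma\colon a\to b$.
\item $\Phi_a$ intertwines $\rho^a_q(\pi,v)$ and $\rho^{a'}_q(\sigma,u)$ for $q\in\{a,a'\}$.
\end{enumerate}
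\end{lem}
\begin{proof}
For $\gamma=[a,b]$ with $a\leq b$, we have $T^{\pi,v}(\gamma)=u_{b'}v_b^*v_au_{b'}^*$ and $T^{\sigma,u}(\gamma')=v_au_{b'}^*u_{a'}v_a^*$.
Thus both sides of (1) equal $v_au_{b'}^*$.
For (2), the two representations are $\Ad(\Phi_a^*)\sigma_a$ and $\sigma_a$ when $q=a$, and they are $\pi_{a'}$ and $\Ad(\Phi_a)\pi_{a'}$ when $q=a'$.
\end{proof}

\section{Fusion of superselection sectors}\label{sec:fusion}

\subsection{Every fusion is given by transport}

\begin{lem}\label{lem:forced}
Suppose $A$ admits a fusion.
Then $T^{\pi,v}(\gamma)$ intertwines $\rho^a_q$ and $\rho^b_q$ for \emph{every} path $\gamma\colon a\to b$ with $a,b\in\cP_{q'}$.
If $\cP$ is connected, the fusion is unique.
\end{lem}
\begin{proof}
Consider the sectors $\tau^a:=\Ad(u_a)(\pi^a\circ_a\sigma^a)$ on $K$.
For $c\in\cP_{q'}$ we have $\tau^c_q=\rho^c_q$, by localization if $c\leq q'$ and by \ref{F1} if $c\geq q$.
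For $a\leq b$, the morphism
\[
u_{ba}\circ_bv_{ba}=u_{ba}\,\pi^a_b(v_{ba})=u_b^*\,T([a,b])\,u_a
\]
has source $\pi^a\circ_a\sigma^a$ by \ref{F2}, and it has target $\pi^b\circ_b\sigma^b$.
Hence $T(\gamma)$ intertwines $\tau^a$ and $\tau^b$ for every $\gamma\colon a\to b$, which proves the first claim.
If $\pi,\sigma\in\SSS_p$ and $u_p=v_p=1$, then any path $\gamma\colon p\to q'$ gives $(\pi\circ_p\sigma)_q=\Ad(T(\gamma)^*)\pi_q$.
\end{proof}

\subsection{Definition of fusion}

From here through \S\ref{sec:braiding}, we assume $\cP$ is connected and satisfies \ref{H}.

\begin{construction}\label{constr:fusion}
Let $\pi,\sigma\in\SSS_p$, and choose a frame $v$ with $v_p=1$.
Given $q\in\cP$, choose $c\in\cP_{q'}$ and a path $\gamma\colon p\to c$, and set
\[
(\pi\circ_p\sigma)_q:=\Ad(T^{\pi,v}(\gamma)^*)\,\rho^c_q .
\]
By Lemmas \ref{lem:full} and \ref{lem:transport}, the result does not depend on $c$ or $\gamma$.
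\end{construction}

\begin{prop}
Construction \ref{constr:fusion} is independent of the frame and defines a fusion.
\end{prop}
\begin{proof}
We use the freedom to choose $c$.
Taking $c=q'$ shows that $(\pi\circ_p\sigma)_q$ is unitarily equivalent to $\pi_q$, which gives localizability.
For $q\leq r$, taking $c=r'$ for both $q$ and $r$ gives isotony.
Taking $c=q$ for both $q$ and $q'$ gives locality, since $\rho^q_q(A_q)\subseteq\pi_q(A_q)$ and $\rho^q_{q'}=\pi_{q'}$.
Taking the identity path at $p$ gives $(\pi\circ_p\sigma)_{p'}=\id$ and $(\pi\circ_p\sigma)_p=\pi_p\sigma_p$.

Let $R\colon\pi\to\check\pi$ and $S\colon\sigma\to\check\sigma$ be morphisms in $\SSS_p$, and choose $\check v$ with $\check v_p=1$, so that $S_p=S$.
By locality, $R\pi_{q'}(S_{q'})$ intertwines $\pi_q$ and $\check\pi_q$.
Lemma \ref{lem:natural}, applied to a path $p\to q'$, then shows that $R\pi_p(S)$ intertwines $(\pi\circ_p\sigma)_q$ and $(\check\pi\circ_p\check\sigma)_q$.
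The case $R=S=1$ gives independence of the frame.
The formula $R\pi_p(S)$ respects composition, so $\circ_p$ is a functor satisfying \ref{F1}.
Finally, for $p\leq r$ we may take $v_p=v_r=1$.
Then $T([p,r])=1$, which gives \ref{F2}.
\end{proof}

\subsection{Fusion is strictly associative}

\begin{prop}\label{prop:assoc}
$(\SSS_p,\circ_p)$ is a strict $\mathrm{W}^*$-tensor category, and for $p\leq q$ the inclusion $\SSS_p\subseteq\SSS_q$ is a strict tensor equivalence.
\end{prop}
\begin{proof}
By \ref{F1}, the product of morphisms is associative, $*$-preserving, and normal in each variable.
Let $\pi,\sigma,\tau\in\SSS_p$ have frames $u,v,w$ which equal $1$ at $p$, and put
\[
X^a:=(\pi^a\circ_a\sigma^a)\circ_a\tau^a,\qquad\qquad Y^a:=\pi^a\circ_a(\sigma^a\circ_a\tau^a).
\]
For $a\leq b$, by \ref{F2} the single unitary $u_{ba}\circ_bv_{ba}\circ_bw_{ba}$ is both a morphism $X^a\to X^b$ and a morphism $Y^a\to Y^b$.
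Composing along a zig-zag from $p$ to $q'$, we get one unitary which is both a morphism $X^p\to X^{q'}$ and a morphism $Y^p\to Y^{q'}$.
Since $X^{q'}_q=\id=Y^{q'}_q$, we conclude that $X^p_q=Y^p_q$ for all $q$.

Let $\mathbf 1$ be the vacuum sector, and let $\gamma\colon p\to q'$.
Using the constant frame $1$ for $\mathbf 1$ gives $\pi\circ_p\mathbf 1=\pi$.
Since $T^{\mathbf 1,v}(\gamma)=v_{q'}^*$, we also have $\mathbf 1\circ_p\sigma=\sigma$.
The inclusion $\SSS_p\subseteq\SSS_q$ is an equivalence because frames exist, and it is strict by \ref{F1} and \ref{F2}.
\end{proof}

\section{Braiding of superselection sectors}\label{sec:braiding}

\subsection{Commutativity isomorphisms from paths}

\begin{construction}\label{constr:braiding}
For $\pi,\sigma\in\SSS_p$ with frames satisfying $u_p=v_p=1$, and for a path $\lambda\colon p'\to p$, set
\[
\beta(\lambda)_{\pi,\sigma}:=T^{\sigma,u}(\lambda)\,\Phi_p=T^{\sigma,u}(\lambda)\,u_{p'}^*.
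\]
\end{construction}

\begin{lem}
The unitary $\beta(\lambda)_{\pi,\sigma}$ is a morphism $\pi\circ_p\sigma\to\sigma\circ_p\pi$.
It is independent of the frames and natural in $\pi$ and $\sigma$.
\end{lem}
\begin{proof}
Fix $q$ and a path $\gamma\colon p\to q'$.
By Lemma \ref{lem:flip}(1),
\[
\beta(\lambda)_{\pi,\sigma}=T^{\sigma,u}\big(\lambda(\gamma')^{-1}\big)\;\Phi_{q'}\;T^{\pi,v}(\gamma).
\]
By Construction \ref{constr:fusion} and Lemma \ref{lem:flip}(2), the three factors carry $(\pi\circ_p\sigma)_q$ first to $\rho^{q'}_q(\pi,v)$, then to $\rho^q_q(\sigma,u)$, and then to $(\sigma\circ_p\pi)_q$.

Let $R\colon\pi\to\check\pi$ and $S\colon\sigma\to\check\sigma$ be morphisms in $\SSS_p$, and choose a frame $\check u$ for $\check\pi$ with $\check u_p=1$.
We apply Lemma \ref{lem:natural} with the roles of $\pi$ and $\sigma$ exchanged.
Since $\sigma_{p'}=\id$ and $\check\pi_p(S)=\check u_{p'}S\check u_{p'}^*$, we get
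\[
S\sigma_p(R)\,T^{\sigma,u}(\lambda)\,u_{p'}^*
=T^{\check\sigma,\check u}(\lambda)\,S\,\check u_{p'}^*R
=T^{\check\sigma,\check u}(\lambda)\,\check u_{p'}^*\,R\pi_p(S).
\]
This is naturality, and the case $R=S=1$ gives independence of the frames.
\end{proof}

\subsection{Braid relations}

\begin{prop}\label{prop:braiding}
For each splitting $(r,s)$ of $p$, the family $\beta^{r,s}:=\beta(t(r,s))$ is a unitary braiding on $\SSS_p$.
Its reverse is $\beta^{s,r}$.
For $p\leq q$, it is the restriction of the braiding that $(r,s)$ determines on $\SSS_q$.
\end{prop}
\begin{proof}
Suppose first that $\pi\in\SSS_r$ and $\sigma\in\SSS_s$.
Choose $u_a=1$ for all $a\geq r$, and in particular for $a\in\{r,p,s'\}$.
Since $t(r,s)=[r,p][s',r][p',s']$, we get
\[
T^{\sigma,u}(t(r,s))=\sigma_{s'}(u_{p'})=u_{p'}.
\]
Thus $\beta^{r,s}_{\pi,\sigma}=1$, and $\pi\circ_p\sigma=\sigma\circ_p\pi$.

Every object of $\SSS_p$ is unitarily equivalent to an object of $\SSS_r$ and to an object of $\SSS_s$.
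So $\beta^{r,s}$ is the only natural family which equals $1$ on $\SSS_r\times\SSS_s$, and the last two claims follow.
By naturality, it suffices to check the relation
\[
\beta^{r,s}_{\pi\circ_p\sigma,\tau}=(\beta^{r,s}_{\pi,\tau}\circ_p\id_\sigma)(\id_\pi\circ_p\beta^{r,s}_{\sigma,\tau})
\]
for $\pi,\sigma\in\SSS_r$ and $\tau\in\SSS_s$.
In that case $\pi\circ_p\sigma\in\SSS_r$ by \ref{F2}, so both sides equal $1$.
The other braid relation is checked in the same way, with $\pi\in\SSS_r$ and $\sigma,\tau\in\SSS_s$.
\end{proof}

Under (GA0)--(GA3), the uniqueness statements in Lemma \ref{lem:forced} and in the last proof identify our product and braiding with those of \cite{BBC25}.

\section{A net which detects the homotopy axiom}\label{sec:test}

We again assume only (GA0).
Our net describes two species of particles, with an infinite supply of each at every position.
Each pair of particles of different species carries a path, which records how the two have moved around one another.
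The two sectors insert one particle of either species.

Fix a coinitial subset $Z\subseteq\cP$, a base point $o\in Z$, and for each $p\in\cP$ an element $z(p)\in Z$ with $z(p)\leq p$.

\subsection{A groupoid of labels}

For disjoint $a,b\in Z$, put $\varphi(a,b):=[b',a]$.
Thus
\begin{equation}\label{eq:phi}
\varphi(a,b)=[p,a][b',p]\qquad\qquad\text{whenever }a\leq p\leq b'.
\end{equation}
Let $\bbF$ be the groupoid obtained from $\Pi$ by freely adjoining an arrow $\varphi(a,b)\colon b'\to a$ for each remaining pair $(a,b)\in Z\times Z$.
Let $\Delta_p\subseteq\bbF$ be the subgroupoid generated by $\Pi_p$ and all $\varphi(a,b)$ with $a,b\leq p$.
Clearly $\Delta_p\subseteq\Delta_q$ for $p\leq q$.

\begin{lem}\label{lem:normalform}
We have $\Delta_p\cap\Pi=\Pi_p$ and $\Delta_p\cap\Delta_{p'}=\Pi_p\cap\Pi_{p'}$.
\end{lem}
\begin{proof}
We use the normal form for free products of groupoids \cite{Hig71}.
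Each arrow of $\bbF$ has a unique reduced expression $\gamma_0\varphi_1^{\pm1}\gamma_1\cdots\varphi_n^{\pm1}\gamma_n$, where the $\gamma_i$ lie in $\Pi$, the $\varphi_i$ are free generators, and no identity $\gamma_i$ stands between a generator and its inverse.
In particular, $\Pi$ embeds in $\bbF$.

If $a,b\leq p$ are disjoint, then $\varphi(a,b)\in\Pi_p$.
So reducing a word in the generators of $\Delta_p$ only cancels free generators and multiplies arrows of $\Pi_p$.
Hence in the reduced expression of an arrow of $\Delta_p$, every $\gamma_i$ lies in $\Pi_p$, and every $\varphi_i$ is of the form $\varphi(a,b)$ with $a,b\leq p$.
By (GA0), no free generator has this form for both $p$ and $p'$.
\end{proof}

\subsection{A net of groups}

Let $X:=Z\times\{0,1,2,\dots\}$.
The \emph{position} $|k|$ of $k\in X$ is its first coordinate, and inside $\varphi(\cdot,\cdot)$ we write $k$ for $|k|$.
Put $X_p:=\{k\in X: |k|\leq p\}$.
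This set is infinite and disjoint from $X_{p'}$.
For $a\neq b$ in $Z$, let $\omega_{ba}$ be the permutation
\[
(a,0)\mapsto(b,0),\qquad(a,n+1)\mapsto(a,n),\qquad(b,n)\mapsto(b,n+1)
\]
fixing all other points, and let $\omega_{aa}:=1$.
Then $\omega_{cb}\omega_{ba}=\omega_{ca}$, and $\omega_{ba}$ preserves the position of every point other than $(a,0)$.

\begin{construction}
Consider triples $g=(\xi,\eta,f)$, where $\xi,\eta$ are permutations of $X$ and $f$ assigns to each $(k,m)\in X\times X$ an arrow $f(k,m)\colon|m|'\to|\eta m|'$ of $\bbF$, called the \emph{entry} of $g$ at $(k,m)$.
These triples form a group under
\[
(\xi_1,\eta_1,f_1)(\xi_2,\eta_2,f_2):=(\xi_1\xi_2,\eta_1\eta_2,f),\qquad f(k,m):=f_1(\xi_2k,\eta_2m)\,f_2(k,m).
\]
There are two homomorphisms from the permutations of $X$ to this group:
\[
h_1(\xi):=(\xi,1,\id),\qquad h_2(\eta):=(1,\eta,f_\eta),\qquad\text{where }f_\eta(k,m):=\varphi(k,\eta m)^{-1}\varphi(k,m).
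\]
Let $G$ be the subgroup generated by the images under $h_1$ and $h_2$ of all $\omega_{ba}$ and all finitely supported permutations.
It is countable if $Z$ is.
Let $G_p$ be the set of $(\xi,\eta,f)\in G$ such that $\xi,\eta$ are supported in $X_p$ and
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $f(k,m)=\id$ if $m\notin X_p$,
\item\label{G2} $f(k,m)=f_\eta(k,m)$ if $k\notin X_p$, and
\item\label{G3} $f(k,m)\in\Delta_p$ if $k,m\in X_p$.
\end{enumerate}
Finally, put $u_a:=h_1(\omega_{o,z(a)})$ and $v_a:=h_2(\omega_{o,z(a)})$ for $a\in\cP$.
\end{construction}

\begin{lem}\label{lem:groups}
The sets $G_p$ have the following properties.
\begin{enumerate}
\item $G_p$ is an infinite subgroup of $G$, and $G_p\subseteq G_q$ for $p\leq q$.
\item $G_p$ and $G_{p'}$ commute and intersect trivially.
\item $u_b^{-1}u_a$ and $v_b^{-1}v_a$ lie in $G_b$ for $a\leq b$.
\item $wG_pw^{-1}\subseteq G_p$ for $w=u_p^{-1}u_{p'}$ and for $w=v_p^{-1}v_{p'}$.
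\end{enumerate}
\end{lem}
\begin{proof}
Each defining condition is preserved by products and inverses.
Moreover, $G_p$ contains $h_1(\xi)$ and $h_2(\xi)$ whenever $\xi$ is one of the generating permutations and is supported in $X_p$.
So $G_p$ is an infinite subgroup, and (3) holds because $\omega_{z(b),z(a)}$ is supported in $X_b$.
If $p\leq q$ and $k,m\in X_q$, then an entry of any of the forms \ref{G1}--\ref{G3} lies in $\Delta_q$.
This gives $G_p\subseteq G_q$.

(2) The intersection is trivial by the support condition and \ref{G1}.
Partition $X$ into $X_p$, $X_{p'}$, and the remainder.
Elements $g\in G_p$ and $g_1\in G_{p'}$ preserve the nine resulting blocks of $X\times X$.
On each block other than $X_p\times X_{p'}$ and $X_{p'}\times X_p$, one of them fixes every point and has identity entries.
On $X_p\times X_{p'}$, the element $g$ moves only $k$ and has identity entries.
On the same block, $g_1$ moves only $m$, by a permutation $\eta_1$, and its entries are
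\[
f_{\eta_1}(k,m)=[p,|\eta_1m|']\,[|m|',p]
\]
by \eqref{eq:phi}.
These do not depend on $k$, so $g$ and $g_1$ commute on this block.
The last block is handled by exchanging $p$ and $p'$.

(4) Put $z:=z(p)$, $y:=z(p')$, $\omega:=\omega_{zy}$, and $k_0:=(z,0)$.
The two elements in question are $h_1(\omega)$ and $h_2(\omega)$.
We have $\omega(X_p)\subseteq X_p$, and $\omega^{-1}$ preserves all positions except that it sends $k_0$ to $(y,0)$.
Let $g=(\xi,\eta,f)\in G_p$.

The conjugate of $g$ by $h_1(\omega)$ has permutations $\omega\xi\omega^{-1}$ and $\eta$, and entries $f(\omega^{-1}k,m)$.
All conditions are inherited from $g$ except \ref{G3} at $k=k_0$.
There, \ref{G2} and \eqref{eq:phi} show that the entry is
\[
\varphi(y,\eta m)^{-1}\varphi(y,m)=[p',|\eta m|']\,[|m|',p']\in\Pi_p.
\]

For $h_2(\omega)$, we use the modified entries $\widetilde f(k,m):=\varphi(\xi k,\eta m)f(k,m)\varphi(k,m)^{-1}$.
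They obey the same product rule as $f$, and they are all identities for $h_2(\omega)$.
Conditions \ref{G1}--\ref{G3} become
\[
\widetilde f(k,m)=\varphi(\xi k,m)\varphi(k,m)^{-1}\ \ (m\notin X_p),\qquad
\widetilde f(k,m)=\id\ \ (k\notin X_p),\qquad
\widetilde f(k,m)\in\Delta_p\ \ (k,m\in X_p).
\]
The conjugate of $g$ has permutations $\xi$ and $\omega\eta\omega^{-1}$, and modified entries $\widetilde f(k,\omega^{-1}m)$.
All conditions are inherited except the third at $m=m_0:=(z,0)$.
There the modified entry is $\varphi(\xi k,y)\varphi(k,y)^{-1}=[p,|\xi k|]\,[|k|,p]\in\Pi_p$.
\end{proof}

\subsection{The net and its two sectors}

\begin{construction}\label{constr:net}
Let $H:=\ell^2G$, on which $G$ acts by left translations.
Let $D_p\subseteq\ell^\infty G$ consist of the functions invariant under left translation by $G_{p'}$, and set
\[
A_p:=(G_p\cup D_p)'',\qquad\qquad\pi_p:=\Ad(u_{p'})|_{A_p},\qquad\qquad\sigma_p:=\Ad(v_{p'})|_{A_p}.
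\]
\end{construction}

\begin{prop}\label{prop:net}
$A$ is a $\cP$-net, and $\pi,\sigma$ are sectors with frames $u,v$.
For $t\in A_p$, the vector $t\delta_x$ is supported in $G_px$.
In particular, an element $g\in G$ lies in $A_p$ only if $g\in G_p$.
\end{prop}
\begin{proof}
For $p\leq q$ we have $G_p\subseteq G_q$ and $G_{q'}\subseteq G_{p'}$, so $A$ is isotone.
By Lemma \ref{lem:groups}(2), each coset $G_pG_{p'}x$ is a copy of $G_p\times G_{p'}$.
Summing over these cosets,
\[
H=\bigoplus\ell^2G_p\otimes\ell^2G_{p'},\qquad A_p=\bigoplus B(\ell^2G_p)\otimes1,\qquad A_{p'}=\bigoplus1\otimes B(\ell^2G_{p'}).
\]
This gives Haag duality, proper infiniteness, and the claim about supports.

For $p\leq q$, the element $u_{p'}^{-1}u_{q'}\in G_{p'}$ commutes with $A_p$, so $\pi$ is isotone.
By Haag duality, locality of $\pi$ at $p$ is equivalent to
\begin{equation}\label{eq:locality}
wA_pw^{-1}\subseteq A_p,\qquad\text{where }w=u_p^{-1}u_{p'}.
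\end{equation}
Lemma \ref{lem:groups}(4) gives $wG_pw^{-1}\subseteq G_p$.
Applied to $p'$, it gives $w^{-1}G_{p'}w\subseteq G_{p'}$, and therefore $wD_pw^{-1}\subseteq D_p$.
So \eqref{eq:locality} holds.
The proof for $\sigma$ is identical.
\end{proof}

For these sectors, the transport $T=T^{\pi,v}$ takes values in $G$, since $T([a,b])=u_{b'}v_b^{-1}v_au_{b'}^{-1}$ for $a\leq b$.

\begin{lem}\label{lem:monodromy}
Let $k_*:=(o,0)$.
For every path $\gamma\colon a\to b$, the element $T(\gamma)$ has permutations $1$ and $\omega_{z(b),z(a)}$, and its entry at $(k_*,(z(a),0))$ is
\[
[b',z(b)']\;\gamma'\;[z(a)',a'].
\]
In particular, $T$ is injective on the paths from $a$ to $b$.
\end{lem}
\begin{proof}
Since $\omega_{z(b),z(a)}$ sends $(z(a),0)$ to $(z(b),0)$, the statement is stable under composites and inverses.
So let $\gamma=[a,b]$ with $a\leq b$.
The permutations are as claimed, and $u_{b'}^{-1}$ moves $k_*$ to position $z(b')$.
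By \eqref{eq:phi}, the entry is therefore
\[
\varphi(z(b'),z(b))^{-1}\varphi(z(b'),z(a))=[b',z(b)']\,[z(a)',b']=[b',z(b)']\,[a',b']\,[z(a)',a'].\qedhere
\]
\end{proof}

\begin{prop}\label{prop:necessary}
Suppose a path $\gamma\colon p\to p'$ does not lie in $\Pi_p$.
Then the net of Construction \ref{constr:net} admits no fusion.
\end{prop}
\begin{proof}
We have $\rho^p_{p'}=\Ad(u_p)$ and $\rho^{p'}_{p'}=\Ad(u_pv_{p'}^{-1}v_p)$ on $A_{p'}$.
If there were a fusion, $T(\gamma)$ would intertwine these representations by Lemma \ref{lem:forced}.
By Haag duality, the element
\[
e:=v_p^{-1}v_{p'}\,u_p^{-1}\,T(\gamma)\,u_p\in G
\]
would lie in $A_p$, and hence in $G_p$.

Put $z:=z(p)$, $y:=z(p')$, and $k_0:=(z,0)$.
The factors $u_p$, $T(\gamma)$, $u_p^{-1}$, and $v_p^{-1}v_{p'}$ successively move the pair
\[
(k_0,k_0)\mapsto(k_*,k_0)\mapsto(k_*,(y,0))\mapsto(k_0,(y,0))\mapsto(k_0,k_0).
\]
By Lemma \ref{lem:monodromy} and \eqref{eq:phi}, the entry of $e$ at $(k_0,k_0)$ is
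\[
\varphi(z,z)^{-1}\varphi(z,y)\,[p,y']\,\gamma'\,[z',p']=\varphi(z,z)^{-1}\,[p,z]\,\gamma'\,[z',p'].
\]
By \ref{G3}, this arrow lies in $\Delta_p$.
So does each factor on the right other than $\gamma'$, and hence $\gamma'\in\Delta_p\cap\Pi=\Pi_p$.
Then $\gamma\in\Pi_p$, a contradiction.
\end{proof}

\subsection{Passing to factors}

\begin{prop}\label{prop:factors}
Under the hypothesis of Proposition \ref{prop:necessary}, there is a $\cP$-net of factors which admits no fusion.
Its Hilbert space is separable if $Z$ is countable.
\end{prop}
\begin{proof}
\underline{Step 1:} Every $g=(\xi,\eta,f)\neq1$ in $G_q$ has infinitely many conjugates in $G_q$.

If $\xi\neq1$ or $\eta\neq1$, conjugate by the images under $h_1$ or $h_2$, respectively, of transpositions of $X_q$.
For the remaining case, observe that every element of $G$ satisfies $|\xi k|=|k|$ and $f(k,\cdot)=f_\eta(k,\cdot)$ for all but finitely many $k$.
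Indeed, this holds for the generators and is preserved by products.
So if $\xi=\eta=1$, the set of $k$ with $f(k,\cdot)\neq\id$ is finite and nonempty, and it lies in $X_q$ by \ref{G2}.
Conjugating by the images under $h_1$ of transpositions of $X_q$ moves it to infinitely many different sets.

\smallskip\noindent
\underline{Step 2:} Construction of the net.

Let $H_0:=\bigotimes_{a\in Z}(\ell^2,\delta_0)$, and let $B_q$ be the type $\mathrm I_\infty$ factor acting on the tensor factors with $a\leq q$.
By Step 1, the algebras $N_q:=G_q''\mathbin{\overline\otimes}B_q$ on $\ell^2G\otimes H_0$ are properly infinite factors.
They are isotone, and $N_{q'}\subseteq N_q'$.

By Zorn's lemma, choose a downward closed set $U\subseteq\cP$ containing $p$ which is maximal subject to containing no pair $\{c,c'\}$.
Then $U$ contains exactly one of $q,q'$ for every $q$; compare the ultrafilters of \cite{Rol98}.
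Indeed, if $q\notin U$, adjoining the elements below $q$ creates such a pair.
By (GA0), this pair has $c\in U$ and $c'\leq q$, so $q'\in U$.
Define
\[
\widehat A_q:=N_q\quad\text{for }q\in U,\qquad\qquad\widehat A_q:=N_{q'}'\quad\text{for }q\notin U.
\]
These are properly infinite factors containing $N_q$, and they satisfy Haag duality.
They are isotone because $U$ is downward closed and $N_q\subseteq N_r\subseteq N_{r'}'$ for $q\leq r$.

\smallskip\noindent
\underline{Step 3:} The net $\widehat A$ admits no fusion.

Define $\pi$ and $\sigma$ on $\widehat A$ using the frames $u_a\otimes1$ and $v_a\otimes1$.
Isotony follows as before.
Locality at $q$ and at $q'$ are the same condition, so it suffices to check \eqref{eq:locality} for $q\in U$.
There it follows from Lemma \ref{lem:groups}(4).
The transport is $T\otimes1$, so a fusion would force $e\otimes1\in\widehat A_p=N_p$.
This means $e\in G_p$, which was excluded in the proof of Proposition \ref{prop:necessary}.
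\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The implication (1)$\Rightarrow$(3) follows from Lemma \ref{lem:full} and \S\ref{sec:fusion}--\ref{sec:braiding}, and (3)$\Rightarrow$(2) is trivial.
If \ref{H} fails, Proposition \ref{prop:factors} gives a net of factors with no fusion.
We take $Z$ countable when this is possible, and $Z=\cP$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By definition, $\beta^{r,s}$ depends only on $t(r,s)$.
In the net of Construction \ref{constr:net}, the sectors $\pi^p,\sigma^p\in\SSS_p$ have frames $u_p^{-1}u_a$ and $v_p^{-1}v_a$.
Hence
\[
\beta(\lambda)_{\sigma^p,\pi^p}=u_p^{-1}\,T(\lambda)\,u_p\,v_{p'}^{-1}v_p,
\]
and this determines $\lambda$ by Lemma \ref{lem:monodromy}.
The last claim follows because $\beta^{s,r}$ is the reverse of $\beta^{r,s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
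Suppose $\lambda\colon p'\to p$ lies in $\Pi_p\cap\Pi_{p'}$.
Let $\pi,\sigma\in\SSS_p$, and choose frames with $u_p=v_p=1$.
By Lemmas \ref{lem:flip}(2) and \ref{lem:transport}, the unitary $T^{\sigma,u}(\lambda)\Phi_p$ intertwines $\rho^p_q(\pi,v)$ and $\rho^p_q(\sigma,u)$ for $q\in\{p,p'\}$.
For $q=p'$ this says that it lies in $A_p$.
For $q=p$ it says that it conjugates $\pi_p\sigma_p$ to $\sigma_p\pi_p$.

Conversely, assume (1), and consider the net of Construction \ref{constr:net}.
Put $z:=z(p)$, $y:=z(p')$, $\omega:=\omega_{zy}$, and $w_i:=h_i(\omega)$.
Then $\pi^p_p=\Ad(w_1)$ and $\sigma^p_p=\Ad(w_2)$.
By (1) and Haag duality, there are unitaries $t\in A_p$ and $t_1\in A_{p'}$ with $tw_1w_2=w_2w_1t_1$.
Apply both sides to $\delta_1$ and compare supports using Proposition \ref{prop:net}.
We obtain
\[
g\,w_1w_2=w_2w_1\,g_1\qquad\text{with }g=(\xi,\eta,f)\in G_p\text{ and }g_1=(\xi_1,\eta_1,f_1)\in G_{p'}.
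\]

Let $k_0:=(z,0)$ and $k_1:=(y,0)$.
The only point of $X_{p'}$ which $\omega$ sends into $X_p$ is $k_1$.
So the equations $\xi\omega=\omega\xi_1$ and $\eta\omega=\omega\eta_1$ force $\xi_1k_1=k_1=\eta_1k_1$.
Comparing entries at $(k_1,k_1)$ now gives
\[
f(k_0,k_0)\,\varphi(y,z)^{-1}\varphi(y,y)=\varphi(z,z)^{-1}\varphi(z,y)\,f_1(k_1,k_1).
\]
Substituting $\varphi(y,z)=[p',y][z',p']$ and $\varphi(z,y)=[p,z][y',p]$, we find
\[
[z,p]\,\varphi(z,z)\,f(k_0,k_0)\,[p',z']=[y',p]\,f_1(k_1,k_1)\,\varphi(y,y)^{-1}\,[p',y].
\]
The left side lies in $\Delta_p$, and the right side lies in $\Delta_{p'}$.
By Lemma \ref{lem:normalform}, this arrow is a path $p'\to p$ in $\Pi_p\cap\Pi_{p'}$.
\end{proof}

\appendix
\section{Geometric axioms for directed posets and trees}

\subsection{Double cones and boxes}\label{app:directed}

Let $\cD$ be an upward directed poset with a symmetric irreflexive relation $\perp$ which passes to smaller elements.
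Assume that each $a\in\cD$ satisfies $a\perp b$ for some $b$.
Adjoining formal complements gives an involutive poset $\cP:=\cD\sqcup\cD'$, in which $a\leq b'$ means $a\perp b$ and no element of $\cD'$ lies below an element of $\cD$.
It is connected and satisfies (GA0).
The \emph{type} of a pair $a\perp b$ is its connected component in the poset of all such pairs, ordered componentwise.

\begin{prop}
This poset satisfies \ref{H} if and only if every $a\in\cD$ has splittings of all types.
Two splittings of $a\in\cD$ have the same half twist if and only if they have the same type.
\end{prop}
\begin{proof}
Directed posets are simply connected, so in computing $\Pi$ we may contract each of $\cD$ and $\cD'$ to a point.
The remaining generators are the $[a,b']$ with $a\perp b$, and the remaining relations say that shrinking $a$ or $b$ does not change this arrow.
So $\Pi$ is equivalent to the free groupoid on two objects with one arrow between them for each type.

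For $a\in\cD$, the half twist of a splitting of $a$ is the inverse of the generator of its type, and these generators generate $\Pi_a$.
This proves the second claim, and it shows that \ref{H} holds at $a$ exactly when all types occur in $a$.
Finally, each $p\in\cD'$ lies above some $b\in\cD$, and \ref{H} at $b$ implies \ref{H} at $p$.
Indeed, if $\gamma\colon p\to p'$, then $[p',b']\gamma[b,p]\in\Pi_b\subseteq\Pi_p$, and $[p',b'],[b,p]\in\Pi_p$.
\end{proof}

In the following examples, every pair shrinks to small neighborhoods of two points.
The types are then the components of the corresponding space of pairs of points, and all types occur in every region.
So \ref{H} holds.

\begin{ex}
Let $\cD$ be the open double cones in $\bbR^{1,d}$, with $\perp$ given by spacelike separation.
There are two types for $d=1$ and one type for $d\geq2$, which recovers the familiar braided and symmetric cases.
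Axiom (GA1) fails whenever $p$ lies in the future of $q$.
\end{ex}

\begin{ex}
Let $\cD$ be the bounded open boxes in $\bbR^n$, with $a\perp b$ if their projections to each coordinate axis are disjoint.
For $n=2$, in light-cone coordinates, this describes theories in which timelike separated observables also commute.
There are $2^n$ types, so by Theorem \ref{thm:B} there is a net whose category of sectors has $2^n$ distinct braidings coming from splittings.
\end{ex}

\begin{ex}
Let $\cD$ consist of the open disks in $\bbR^2$ together with one union $p$ of two disks with disjoint closures, with $\perp$ given by disjointness.
There is one type, and (GA1) and (GA2) hold.
However, (GA3) fails for $q=p$.
Indeed, $p$ is not $p$-small, and every other element below $p$ lies in just one of the two disks.
\end{ex}

\subsection{Trees}\label{app:trees}

Let $\cP$ be the set of half-trees obtained by deleting one edge of the trivalent tree, ordered by inclusion, with $p'$ the opposite half.
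It satisfies (GA0) and (GA2).
It also satisfies (GA1), because $\cP=\cP_p\cup\cP_{p'}$ for every $p$.

\begin{prop}
For every $p\in\cP$, no path $p'\to p$ lies in $\Pi_p\cap\Pi_{p'}$.
\end{prop}
\begin{proof}
For $a\leq b$, set $n([a,b]):=1$ if $a\leq p'$ and $b\geq p$, and $n([a,b]):=0$ otherwise.
Let $a\leq b\leq c$.
If $n([a,c])=0$, then $n([a,b])=n([b,c])=0$.
If $n([a,c])=1$, then (GA0) excludes $b\in\cP_p$, so exactly one of $b\leq p'$ and $b\geq p$ holds, and $n([a,b])+n([b,c])=1$.
Thus $n$ extends to a functor $\Pi\to\mathbb Z$.

By (GA0), $n$ vanishes on $\Pi_p$.
On $\Pi_{p'}$, it is the coboundary of the indicator function of $\{c: c\geq p\}$.
So $n$ takes the value $1$ on every path $p'\to p$ in $\Pi_{p'}$.
\end{proof}

This poset is countable.
Hence the proof of Theorem \ref{thm:C} gives a net on a separable Hilbert space for which no $\SSS_p$ has a braided tensor structure satisfying \ref{F1}.

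\end{document}
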